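# An Ising-type formulation of the vertex models of all quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhanov and Sergeev rewrote the higher spin six-vertex model as an edge-interaction model governed by a star-triangle relation, and conjectured that this can be done for every quantum affine algebra. We construct such a formulation for all these algebras, twisted or not, and all their finite-dimensional irreducible representations. Differences of integer heights are replaced by elements of two graded algebras, in general non-commutative, which do not depend on the rapidities. Every $R$-matrix becomes a four-edge star built from a single weight function. This function obeys operator forms of the star-triangle and star-star relations, and is a ratio of two ordered products of quantum dilogarithms.

## 1. Introduction

Solvable lattice models in two dimensions rest on two kinds of local identities. Vertex models require the Yang-Baxter equation, whose trigonometric solutions are supplied by quantum affine algebras [2]. Ising-type models, where spins interact along edges, require the star-triangle relation or the weaker star-star relation [3]. Solutions of the second kind have been found one family at a time.

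Starting from Mangazeev's formula [4], Bazhanov and Sergeev [1] showed that the $R$-matrix of the higher spin six-vertex model is a four-edge star with the edge weight

$$V_t(n)=\Big(\frac qt\Big)^n\frac{(t^2;q^2)_n}{(q^2;q^2)_n}.\tag{1.1}$$

Here $n$ is a difference of integer heights, and $t=x/y$ is the ratio of the rapidities crossing the edge. They proved the star-triangle and star-star relations for this weight, and conjectured that every vertex model of a quantum affine algebra or superalgebra has an Ising-type formulation. Their supporting example, the symmetric tensors of $U_q(\widehat{sl}(n))$, rested on a star-star relation since proved by Kolyaskin and Mangazeev [5].

In these examples a state can be recorded as a difference of heights because weight spaces are one-dimensional. For a general representation they are not. A way around this is suggested by the generating function

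$$\sum_{n\ge0}V_t(n)X^n=\Psi_q(tX)\,\Psi_q(X/t)^{-1},\qquad \Psi_q(X)=\sum_{n\ge0}\frac{(-1)^nq^{n^2}}{(q^2;q^2)_n}X^n .\tag{1.2}$$

Write $X=\mathsf a\otimes\bar{\mathsf a}$, with one variable for each face adjacent to the edge. Adding height differences around a face is then multiplication in $\mathbb C[\mathsf a]$ or $\mathbb C[\bar{\mathsf a}]$. We show that these two rings have natural replacements in every type.

**Theorem.** *Let $U$ be any quantum affine algebra, with $q$ not a root of unity, and take finitely many finite-dimensional irreducible $U$-modules. There are a torus of rapidities, graded algebras $A,\bar A$, and weights $V_{xy}\in A\,\hat\otimes\,\bar A$, Laurent polynomial in the rapidities $x,y$ in each degree, with the following properties.*

1. *The weights satisfy the inversion relation (3.1), the star-star relation (3.3) and the star-triangle relations (3.4).*
2. *The $R$-matrix of any two of the modules, at a generic spectral parameter, is a reduction of the four-edge star (2.8). The partition function of the vertex model with arbitrary fixed boundary states equals that of a model with two-spin interactions, in which each edge weight depends only on the two rapidities crossing that edge.*
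3. *For transcendental $q$, the weights are given by the product formula (5.2), and in untwisted types $A$ is the quantized coordinate ring of a Schubert cell in the affine Grassmannian.*

Enlarging the spins can turn any vertex model into some spin model [6]. The content of the theorem is that the rapidities separate edge by edge and that the local relations survive. In general these relations are identities of operators. They reduce to the scalar identities of [1] for the six-vertex model, but we do not claim a scalar form in other types. For superalgebras our result is only partial, see Sect. 7.

Several ingredients have precedents. Factorization of $R$-matrices into operators that permute parameters is due to Derkachov and his collaborators, who treated in particular the rational $sl(n)$ and conformal cases [8]. Matrix-valued star-triangle relations were recently proposed by Kashaev [7], with solutions for the $sl(n)$ chiral Potts model. Hernandez and Jimbo [9] used fusion to place Kirillov-Reshetikhin modules in a common space, and realizations of prefundamental modules on unipotent cells and in shuffle algebras were given in [14] and [15].

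The closest work is that of Zhang [11]. He defined Theta series from the coproduct of the Frenkel-Hernandez $T$-series [10], proved their polynomiality, and used them to decompose $R$-matrices with one finite-dimensional factor (see also [12]). Our definition (2.4) is a dual form of his, applied to a ratio of two $T$-series. The new points are the rapidity-independent algebras $A,\bar A$ and the star formula and local relations which they produce.

The paper is organized as follows. The model is defined in Sect. 2 and its integrability conditions are stated in Sect. 3. They are proved in Sect. 4, together with the connection to vertex models. Explicit weights are given in Sect. 5, transfer matrices are considered in Sect. 6, and superalgebras in Sect. 7. Supporting proofs are collected in three appendices.

## 2. An Ising-type model

### 2.1. Notations

We take $U$ with zero central charge and no derivation. Let $I$ be the set of nodes of its finite Dynkin diagram, $\alpha_i$ the simple roots, and $Q_+$ the cone they generate. In a twisted type of order $r$, put $d_i=r$ if $i$ comes from a fixed node of the diagram automorphism. In all other cases put $d_i=1$. The Drinfeld currents are

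$$e_i(u)=\sum_{r\in d_i\mathbb Z}e_{i,r}u^r,\qquad f_i(u)=\sum_{r\in d_i\mathbb Z}f_{i,r}u^r,\qquad \phi_i^\pm(u)=\sum_{\pm r\ge0}\phi^\pm_{i,r}u^r .$$

They have degrees $\alpha_i,-\alpha_i,0$ and generate subalgebras $U^e,U^f,U^0$, the last one commutative. The *total degree* of $\sum m_i\alpha_i$ is $\sum m_i$. Let $U_{>0}$ and $U_{<0}$ be the spans of the elements of positive and negative total degree. We use three standard facts [16, 17]; for the twisted presentation see also [18, Sect. 2].

**(U1)** $U=U^fU^0U^e$. For every tuple $\psi=(\psi_i)$ of rational functions of $u^{d_i}$ with $\psi_i(0)\psi_i(\infty)=1$ there is a simple module $L(\psi)$. It is generated by a vector $|0\rangle$ which is killed by all $e_{i,r}$, and on which $\phi_i^\pm(u)$ acts by the expansion of $\psi_i$ in $u^{\pm1}$.

**(U2)** $[e_{i,r},f_{j,s}]=c_i\delta_{ij}(\phi^+_{i,r+s}-\phi^-_{i,r+s})$ with constants $c_i$. Any two $e$-currents obey a relation

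$$g(u,v)\,e_i(u)e_j(v)=g'(u,v)\,e_j(v)e_i(u),$$

and so do any two $f$-currents. Up to non-zero constants, $g$ and $g'$ are products of factors $u-\gamma v$, with $\gamma$ in a fixed countable group $\Gamma\subset\mathbb C^\times$. We include all roots of unity in $\Gamma$.

**(U3)** The coproduct is triangular. Coefficientwise,

$$\begin{aligned}\Delta\phi_i^\pm(u)&\in\phi_i^\pm(u)\otimes\phi_i^\pm(u)+U_{<0}\otimes U_{>0},\\ \Delta e_{i,r}&\in e_{i,r}\otimes1+U\otimes U_{>0},\qquad \Delta f_{i,r}\in1\otimes f_{i,r}+U_{<0}\otimes U .\end{aligned}\tag{2.1}$$

The first line of (2.1) is stated for all types in [19, Sect. 3]. The second follows from its case $r=0$ by taking commutators with the modes of $\log\phi_i^\pm(u)$ that shift $r$ by $\pm d_i$.

Fix integers $\mu_i\ge0$. A *rapidity* is a collection $x=(x_{ik})$ of non-zero complex numbers, with $i\in I$ and $1\le k\le\mu_i$. Put

$$P_{x,i}(u)=\prod_{k=1}^{\mu_i}\big(x_{ik}^{-d_i}-x_{ik}^{d_i}u^{d_i}\big),\qquad L_{xy}=L(P_x/P_y).\tag{2.2}$$

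We write $x\perp y$ if no ratio $x_{ik}^2/y_{jl}^2$ lies in $\Gamma$. This excludes only countably many hypersurfaces.

All modules below are graded by depth: $M=\bigoplus_{\beta\in Q_+}M_\beta$, with $M_0=\mathbb C|0\rangle$ and $U_\gamma M_\beta\subset M_{\beta-\gamma}$. Submodules, duals and intertwiners are graded. An intertwiner is *normalized* if it preserves $|0\rangle$. A module is *cyclic* if $|0\rangle$ generates it, and *cocyclic* if every non-zero submodule contains $|0\rangle$. In Appendix A we prove that the components of $L_{xy}$ are finite-dimensional, and that

$$L_{xx'}\otimes L_{yy'}\ \text{ is cyclic if } y\perp x',\ \text{ and cocyclic if } x\perp y'.\tag{2.3}$$

The two factors here may have different $\mu$.

### 2.2. The edge weights

The full dual $U^*$ is an algebra with the product $(\varphi\varphi')(g)=(\varphi\otimes\varphi')(\Delta g)$. For a vector $v$ and a covector $\eta$ of a module, define elements of $U^*$ by

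$$\Phi(v)(g)=\langle0|g|v\rangle,\qquad \bar\Phi(\eta)(g)=\langle\eta|g|0\rangle .$$

Both maps take tensor products to products, and both are injective on simple modules.

By (U1), the functional $k_\psi=\Phi(|0\rangle)$ depends only on the highest weight $\psi$, and its values are polynomial in the expansion coefficients of $\psi$. By (U3), $k_\psi k_{\psi'}=k_{\psi\psi'}$ and $k_1=1$. Let $o$ be the rapidity with all coordinates equal to 1, and put $T_x=k_{P_x/P_o}$. These functionals commute, and the values of $T_x^{\pm1}$ are Laurent polynomials in $x$.

Let $B_{xy}(g\otimes g')=\langle0|gg'|0\rangle$ be the Shapovalov form of $L_{xy}$. The edge weight is the following element of the algebra $(U\otimes U)^*$:

$$V_{xy}=(T_y\otimes T_x^{-1})\;B_{xy}\;(T_x^{-1}\otimes T_y).\tag{2.4}$$

Insert a pair of dual bases of $L_{xy}$ between $g$ and $g'$. This shows that $V_{xy}$ is, degree by degree, a non-degenerate tensor in $A^{xy}\otimes\bar A^{xy}$, where

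$$A^{xy}=T_y\,\Phi(L_{xy})\,T_x^{-1},\qquad \bar A^{xy}=T_x^{-1}\,\bar\Phi(L_{xy}^*)\,T_y .$$

The central fact, proved in Sect. 4.1, is that there are graded *subalgebras* $A,\bar A\subset U^*$ such that

$$A^{xy}\subset A,\quad \bar A^{xy}\subset\bar A\quad\text{for all }x,y,\qquad\text{with equality if }x\perp y.\tag{2.5}$$

Thus $V_{xy}$ belongs to the fixed algebra $A\hat\otimes\bar A=\prod_\beta A_\beta\otimes\bar A_\beta$. Its constant term is 1. By (2.4), its components are Laurent polynomials in $x$ and $y$.

Let $m$ be the product of $A$. Let $C$ be the graded dual of $\bar A$, with the coproduct $\delta$ dual to the product of $\bar A$. We also regard $V_{xy}$ as a linear map $C\to A$. It is bijective if $x\perp y$, and $V_{xy}^{-1}$ always denotes the inverse *map*.

### 2.3. The lattice model

Choose homogeneous bases $\mathsf a_\alpha$ of $A$ and $\bar{\mathsf a}_\alpha$ of $\bar A$, labelled by a set $\Lambda$, with $\mathsf a_0=\bar{\mathsf a}_0=1$. Let $\mathsf c_\alpha$ be the dual basis of $C$. Define numerical weights by

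$$(\mathsf a_\alpha\otimes\bar{\mathsf a}_\gamma)V_{xy}=\sum V_{xy}(\alpha',\gamma'|\alpha,\gamma)\,\mathsf a_{\alpha'}\otimes\bar{\mathsf a}_{\gamma'},\qquad V_{xy}^{-1}\mathsf a_\alpha=\sum V^{-1}_{xy}(\gamma|\alpha)\,\mathsf c_\gamma .$$

We use the lattice of [1]. White sites form a square lattice. Each plaquette has a black site $n$ at its centre, joined to the corners $a,b$ (top left and right) and $c,d$ (bottom left and right). Rapidity lines $x,x'$ pass to the left and right of $n$, and lines $y,y'$ pass below and above it.

A white spin is a pair $a=(a_1,a_2)\in\Lambda^2$, and a black spin is a quadruple $n\in\Lambda^4$. The four edges of a plaquette carry the four factors in

$$\mathcal S(a,b,c,d)=\sum_n V_{xy'}(a_1,a_2|n_1,n_2)\,V_{y'x'}(n_1,n_4|0,b_2)\,V_{yx}(n_3,n_2|c_1,0)\,V_{yx'}^{-1}(n_4|n_3).\tag{2.6}$$

Each factor involves at most the two spins at the ends of its edge, and only the two rapidities crossing that edge. The labels play the role of height differences, which is why $d$ does not appear.

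Introduce the operators

$$\mathcal E_{xy}=(m\otimes1)(1\otimes V_{xy}\otimes1)(1\otimes\delta),\qquad \mathcal F_{xy}=(1\otimes m)(1\otimes V_{xy}\otimes1)(\delta\otimes1),\tag{2.7}$$

acting in $A\otimes C$ and $C\otimes A$ respectively. Expanding in the bases, one sees that (2.6) is the coefficient of $\mathsf c_{b_2}\otimes\mathsf a_{a_1}$ in $\mathcal S(\mathsf a_{c_1}\otimes\mathsf c_{a_2})$, where

$$\mathcal S=\mathcal F_{y'x'}\,\big(V_{yx'}^{-1}\otimes V_{xy'}\big)\,\mathcal E_{yx}:\ A\otimes C\to C\otimes A.\tag{2.8}$$

Summation over the black spins therefore gives a vertex model with the weight $\mathcal S$. Its vertical links carry $A$ and its horizontal links carry $C$. The two labels of a white spin are the states of the vertical link to its right and of the horizontal link below it.

In the partition function we fix the labels of the links leaving the lattice and sum over the others. All sums are finite, since the degree is conserved.

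## 3. Integrability conditions

### 3.1. The star-star relation

For all $x,y$ the weights satisfy the inversion relation

$$V_{xy}V_{yx}=1\quad\text{in } A\hat\otimes\bar A.\tag{3.1}$$

The companion of the star (2.8) is

$$\bar{\mathcal S}=\mathcal E_{yx}\,\big(V_{xy'}\otimes V_{yx'}^{-1}\big)\,\mathcal F_{y'x'}:\ C\otimes A\to A\otimes C.\tag{3.2}$$

Whenever $V_{yx'}$ is invertible, the two stars are related by

$$(V_{yy'}\otimes1)\;\mathcal S\;(V_{xx'}\otimes1)=(1\otimes V_{xx'})\;\bar{\mathcal S}\;(1\otimes V_{yy'}).\tag{3.3}$$

### 3.2. The star-triangle relation

As in [1], a second kind of edge weight is needed. Fix a reference rapidity $w$ and define operators in $C$ by

$$W_{xy}=V_{yw}^{-1}V_{xw},\qquad \widetilde W_{xy}=V_{wx}^{-1}V_{wy}.$$

For $x,y,z\perp w$ we have

$$\begin{aligned}\mathcal E_{xy}\,W_{zx}\,\mathcal E_{yz}&=W_{zy}\,\mathcal E_{xz}\,W_{yx}&&\text{in }A\otimes C,\\ \mathcal F_{yz}\,\widetilde W_{zx}\,\mathcal F_{xy}&=\widetilde W_{yx}\,\mathcal F_{xz}\,\widetilde W_{zy}&&\text{in }C\otimes A.\end{aligned}\tag{3.4}$$

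For the weight (1.1) and $w=1$, the operator $W_{xy}$ is diagonal with entries $(y/x)^n(x^2;q^2)_n/(y^2;q^2)_n$. The matrix elements of (3.4) are then the Pfaff-Saalschütz-Jackson identities of [1].

### 3.3. The Yang-Baxter equation

The star-star relation implies the Yang-Baxter equation by a formal argument. Take pairwise generic rapidities, and let $L_{xy}$ stand for $A$ identified with $C$ through $V_{xy}$. (Sect. 4.2 shows that this agrees with (2.2).) Read the product and coproduct as maps

$$m:L_{yz}\otimes L_{xy}\to L_{xz},\qquad \delta:L_{xz}\to L_{xy}\otimes L_{yz}.$$

Then $\mathcal E=(m\otimes1)(1\otimes\delta)$ exchanges the first rapidities of two adjacent factors, and $\mathcal F=(1\otimes m)(\delta\otimes1)$ exchanges the second ones. Relation (3.3) says that $\check R:=\mathcal F\mathcal E=\mathcal E\mathcal F$.

In $L_{xx'}\otimes L_{yy'}\otimes L_{zz'}$, coassociativity gives $\mathcal E_1\mathcal F_2=\mathcal F_2\mathcal E_1$, and associativity gives $\mathcal E_2\mathcal F_1=\mathcal F_1\mathcal E_2$. It remains to prove the braid relation for $\mathcal E$, the case of $\mathcal F$ being its mirror image.

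Both $\mathcal E_1\mathcal E_2\mathcal E_1$ and $\mathcal E_2\mathcal E_1\mathcal E_2$ commute with left multiplication by $A$ in the first factor, and with the right coaction of $C$ in the third. It is therefore enough to compare them with input $1\in A$ in the first factor and with the counit applied to the third. They then become $\mathcal E\mathcal F$ and $\mathcal F\mathcal E$ acting on $L_{yy'}\otimes L_{zx}$, which are equal by (3.3). Hence $\check R_1\check R_2\check R_1=\check R_2\check R_1\check R_2$.

## 4. Connection to the vertex models

### 4.1. The spin algebras

We first prove (2.5). Let $U$ act on $U^*$ by $(g\cdot\varphi)(g')=\varphi(g'g)$. Then $\Phi$ and the product $U^*\otimes U^*\to U^*$ are intertwiners. The image under $\Phi$ of any cyclic module of highest weight $\psi$ is $U\cdot k_\psi=\Phi(L(\psi))$.

If $x\perp z$, the module $L_{yz}\otimes L_{xy}$ is cyclic by (2.3), for every $y$. Its highest weight is $P_x/P_z$, so $\Phi(L_{yz})\Phi(L_{xy})=\Phi(L_{xz})$. Equivalently,

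$$A^{yz}A^{xy}=A^{xz}\qquad(x\perp z).\tag{4.1}$$

Every space $A^{xy}$ contains 1. Therefore

$$A^{yz}\subset A^{xz},\qquad A^{xy}\subset A^{xz}\qquad(x\perp z,\ y\text{ arbitrary}).$$

Now let $x\perp y$, let $\tilde x,\tilde y$ be arbitrary, and choose $z\perp x,\tilde x$. Then

$$A^{\tilde x\tilde y}\subset A^{\tilde xz}\subset A^{xz}\subset A^{xy}.$$

So the spaces $A^{xy}$ with $x\perp y$ all coincide with one space $A$, which contains the others. By (4.1) it is an algebra.

The cocyclicity in (2.3) gives $\bar A^{xy}\bar A^{yz}=\bar A^{xz}$ for $x\perp z$ in the same way, and the same argument defines $\bar A$. This proves (2.5).

### 4.2. Proof of the local relations

For arbitrary $x,y$ put $A_{xy}=T_y^{-1}AT_x$. If $z\perp x,y$, then $A_{xy}=\Phi(L_{zy})\Phi(L_{xz})$, so this space is a submodule of $U^*$. It contains $\Phi(L_{xy})$. It is cocyclic: if $\varphi$ and $g$ are homogeneous and $\varphi(g)\ne0$, then $g\cdot\varphi$ is a non-zero vector of degree zero.

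Similarly, $T_x\bar AT_y^{-1}$ is a cocyclic right module. Its dual $C_{xy}$ is a cyclic left module with quotient $L_{xy}$.

As vector spaces we identify $A_{xy}$ with $A$ and $C_{xy}$ with $C$. The factors $T_y^{\pm1}$ cancel in products. Hence, for *all* rapidities, we have normalized intertwiners

$$m:A_{yz}\otimes A_{xy}\to A_{xz},\qquad \delta:C_{xz}\to C_{xy}\otimes C_{yz},\qquad V_{xy}:C_{xy}\twoheadrightarrow L_{xy}\hookrightarrow A_{xy}.\tag{4.2}$$

The last statement is the definition (2.4).

*Inversion relation.* The product $V_{xy}V_{yx}$ corresponds to the map $m(V_{xy}\otimes V_{yx})\delta$, a normalized intertwiner $C_{xx}\to A_{yy}$. Its source is cyclic, and the vacuum of its target spans a trivial module. So it vanishes in all non-zero degrees, which is (3.1).

*Star-star relation.* By (4.2), the following are chains of normalized intertwiners:

$$\begin{aligned}\mathcal S:&\quad A_{xx'}\otimes C_{yy'}\to A_{yx'}\otimes C_{xy'}\to C_{yx'}\otimes A_{xy'}\to C_{yy'}\otimes A_{xx'},\\ \bar{\mathcal S}:&\quad C_{xx'}\otimes A_{yy'}\to C_{xy'}\otimes A_{yx'}\to A_{xy'}\otimes C_{yx'}\to A_{yy'}\otimes C_{xx'}.\end{aligned}$$

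Both sides of (3.3) are thus normalized intertwiners $C_{xx'}\otimes C_{yy'}\to A_{yy'}\otimes A_{xx'}$. For pairwise generic rapidities the source is $L_{xx'}\otimes L_{yy'}$, which is cyclic, so the two sides agree. In each degree they are rational functions, regular wherever $V_{yx'}$ is invertible. This proves (3.3).

*Star-triangle relations.* Substitute $(y,w,x,z)$ for $(x,x',y,y')$ in (3.3), and apply both sides to $c\otimes\mathsf c_0$ with $c\in C$. Since $\mathcal E$ is the identity on $A\otimes\mathsf c_0$, the result is

$$(1\otimes V_{zw})\,\mathcal E_{xz}W_{yx}(1\otimes c)=(1\otimes V_{yw})\,\mathcal E_{xy}W_{zx}\mathcal E_{yz}(1\otimes c).$$

Multiplying by $V_{yw}^{-1}$ gives the first relation (3.4) on $1\otimes C$. It extends to $A\otimes C$ because all its factors commute with left multiplication by $A$. The second relation is obtained in the same way, from the substitution $(x,z,w,y)$ and the vector $\mathsf c_0\otimes c$.

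### 4.3. Finite-dimensional reductions

Let $y\perp x'$, with no other condition on the rapidities. The left side of (3.3) kills $\ker V_{xx'}\otimes C$ and takes values in $L_{yy'}\otimes A$. The right side kills $C\otimes\ker V_{yy'}$ and takes values in $A\otimes L_{xx'}$. Their common value therefore induces a normalized intertwiner

$$\check R:L_{xx'}\otimes L_{yy'}\to L_{yy'}\otimes L_{xx'}.$$

By (2.3) such an intertwiner is unique, so it is the normalized $R$-matrix. By construction,

$$(V_{yy'}\otimes1)\,\mathcal S=\check R\,(1\otimes V_{yy'})\qquad\text{on }L_{xx'}\otimes C.\tag{4.3}$$

On a rectangular lattice, put vectors of $L_{xx'}\subset A$ on the bottom boundary and vectors of $C$ on the left boundary, and apply $V_{yy'}$ at the right end of each row. Starting from the bottom row, use (4.3) to move each $V_{yy'}$ to the left end. Every star turns into $\check R$. Since $V_{yy'}$ maps onto $L_{yy'}$, all boundary states of the vertex model are obtained. The rapidities may vary from line to line.

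Every finite-dimensional irreducible module is some $L(\psi)$ as in (U1). Factorizing $\psi_i$ gives $\psi_i=\pm P_{x,i}/P_{x',i}$. Common factors can be added to the numerator and denominator, so one choice of $\mu$ serves for any finite set of modules. The sign is absorbed by multiplying one coordinate of $x$ by a root of unity.

Finally, replacing $(x,x')$ by $(\lambda x,\lambda x')$ shifts the spectral parameter by $\lambda^2$, and $y\perp\lambda x'$ for all but countably many $\lambda$. This completes the proof of parts 1 and 2 of the Theorem.

## 5. Explicit form of the weights

In this section $q$ is transcendental.

### 5.1. The general case

Let $E_j,F_j,K_j$ be the Chevalley generators, including the affine node, with

$$\Delta E_j=E_j\otimes1+K_j\otimes E_j,\qquad \Delta F_j=F_j\otimes K_j^{-1}+1\otimes F_j.$$

Let $U^\pm$ be the subalgebras generated by the $E_j$ and by the $F_j$, and $U^{\ge},U^{\le}$ the Borel subalgebras. By Appendix A.1, the modes $e_{i,r}$ with $r\ge0$ span all modes of $e_i(u)$ on each component of $L_{xy}$. Hence restriction to $U^\ge$ is injective on $A$. Likewise restriction to $U^\le$ is injective on $\bar A$. It is therefore enough to compute $V_{xy}$ on $U^\ge\otimes U^\le$.

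Let $\tau:U^\ge\otimes U^\le\to\mathbb C$ be the Drinfeld pairing, with $\tau(E_j,F_j)=-(q_j-q_j^{-1})^{-1}$ and $q_j=q^{(\alpha_j,\alpha_j)/2}$. We follow Jantzen [20] for this pairing and for the braid operators. Embed $U^-$ in $(U^\ge)^*$ and $U^+$ in $(U^\le)^*$ by the algebra maps

$$F_j\mapsto-\tau(\,\cdot\,,F_jK_j),\qquad E_j\mapsto\tau(E_j,\,\cdot\,).\tag{5.1}$$

Choose an infinite reduced word whose roots $\beta_1,\beta_2,\dots$ are all the positive real affine roots of positive total degree. With the associated root vectors, put

$$p_l=q^{(\beta_l,\beta_l)/2},\qquad X_l=(p_l-p_l^{-1})^2F_{\beta_l}\otimes E_{\beta_l},\qquad \Theta=\Psi_{p_1}(X_1)\Psi_{p_2}(X_2)\cdots.$$

In Appendix B we prove that, for every type and every $\mu$,

$$V_{xy}=\Theta_{xy}\,\Theta_{yx}^{-1},\qquad \Theta_{xy}=(T_y\otimes T_x^{-1})\,\Theta\,(T_y^{-1}\otimes T_x).\tag{5.2}$$

On any given argument only finitely many terms contribute.

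In untwisted types the algebra $A$ has a direct description. For a finite positive root $\alpha=\sum m_i\alpha_i$ put $\mu(\alpha)=\sum m_i\mu_i$. Let $J$ be the right ideal of $U^\ge$ generated by

$$U^\ge\cap U_{<0},\qquad K_j^{\pm1}-1,\qquad \phi^+_{i,r}\ \ (r>0),\qquad e_{i,r}\ \ (r\ge\mu_i).$$

In Appendix C we show that

$$A\cong(U^\ge/J)^*,\qquad \sum_\beta\dim A_\beta\;z^\beta=\prod_{\alpha>0}(1-z^\alpha)^{-\mu(\alpha)},\tag{5.3}$$

where the dual is graded. This is the quantized ring of functions on the Schubert cell of the affine Grassmannian attached to the coweight $\mu$. The cell has dimension $D=\sum_{\alpha>0}\mu(\alpha)$, so one can take $\Lambda=\mathbb Z_{\ge0}^D$. The spins of Sect. 2.3 are then vectors with finitely many integer components.

### 5.2. Cominuscule nodes

Let $U$ be untwisted, with finite part $\mathfrak g$, and let $\alpha_i$ occur with coefficient 1 in the highest root. Take $\mu_j=\delta_{ij}$, so that a rapidity is a single number. For $x'=q_i^kx$ the modules $L_{xx'}$ are the Kirillov-Reshetikhin modules at the node $i$.

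Choose a reduced word for the longest element of the finite Weyl group whose first $D$ roots are those containing $\alpha_i$, and define $X_l,p_l$ from this word. Then $A$ and $\bar A$ are the algebras generated by $F_{\beta_1},\dots,F_{\beta_D}$ and by $E_{\beta_1},\dots,E_{\beta_D}$. With $t=x/y$,

$$V_{xy}=\Psi_{p_1}(tX_1)\cdots\Psi_{p_D}(tX_D)\;\Psi_{p_D}(X_D/t)^{-1}\cdots\Psi_{p_1}(X_1/t)^{-1}.\tag{5.4}$$

This is also proved in Appendix B. It covers all rectangular representations of $sl(n)$. It covers the Bazhanov-Jimbo $so(N)$ models and their higher spin versions, with $D=N-2$. It also covers the models based on the 27- and 56-dimensional representations of $E_6$ and $E_7$, with $D=16$ and $D=27$.

For $sl(2)$, formula (5.4) is (1.2), and (2.6) is the star of [1]. For the first node of $sl(n)$ one has $X_kX_l=q^2X_lX_k$ when $k<l$, so that

$$V_{xy}=\sum_{r\ge0}V_t(r)\,(X_1+\dots+X_{n-1})^r .$$

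The $q$-multinomial expansion gives the multicomponent weights of [1], up to powers of $q$ which depend on the ordering of monomials.

## 6. Functional relations for the transfer matrices

Take $N$ columns with rapidities $x_k,x_k'$. Let $\omega$ act on $C_\beta$ as a formal monomial $\omega^\beta$, and define

$$\mathbf T(y,y')=\operatorname{Tr}_C\big(\omega\,\mathcal S_1\cdots\mathcal S_N\big),$$

acting in $A^{\otimes N}$. The only inverted weight in (2.8) does not involve $y'$. Hence each coefficient of $\mathbf T(y,y')$ is a Laurent polynomial in $y'$.

For generic rapidities, $\mathbf T(y,y')\mathbf T(z,z')$ is the transfer matrix whose auxiliary module is the tensor product of $L_{yy'}$ and $L_{zz'}$. By (2.3) this module is simple, so it is determined by its highest weight $P_yP_z/(P_{y'}P_{z'})$. Consequently the transfer matrices commute, and

$$\mathbf T(y,y')\,\mathbf T(z,z')=\mathbf T(y,z')\,\mathbf T(z,y').\tag{6.1}$$

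By continuity this holds whenever $y,z\perp x_k'$ for all $k$.

Fix $z,z'\perp x_k'$. The $\omega$-independent term of $\mathbf T(z,z')$ is block triangular, with diagonal part $\bigotimes_kV_{z'x_k'}V_{zx_k'}^{-1}$. So $\mathbf T(z,z')$ is invertible, and

$$\mathbf T(y,y')=\bar{\mathbf Q}(y)\,\mathbf Q(y'),\qquad \mathbf Q(y')=\mathbf T(z,y'),\qquad \bar{\mathbf Q}(y)=\mathbf T(y,z')\,\mathbf T(z,z')^{-1}.\tag{6.2}$$

Thus the factorization of [1] holds in every type, with a polynomial $\mathbf Q$. Polynomiality of Baxter operators in untwisted types is due to Frenkel and Hernandez [10], and the argument for (6.1) follows Felder and Zhang [22]. The star formula makes the polynomiality immediate.

## 7. Generalizations to superalgebras

Sections 2–4 and 6 and Appendix A use only (U1)–(U3). With the usual sign rule they apply to any Hopf superalgebra with these properties: the maps $m,\delta,V_{xy}$ are even, and the relations (3.3) and (3.4) never permute tensor factors.

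For $U_q(\widehat{sl}(M|N))$ with $M\neq N$ these properties are known, up to the convention for the order of tensor factors [23]. Parts 1 and 2 of the Theorem therefore hold for its modules $L(\psi)$. For the other affine superalgebras we have only reduced the conjecture to (U1)–(U3), which we do not verify here.

## 8. Conclusion

The Ising-type structure of the six-vertex model is present in the vertex models of every quantum affine algebra. It comes from two fusion maps, one joining highest weight modules and the other splitting them. Each becomes independent of the rapidities in a suitable family of bases, and the edge weight is the transition matrix between the two families.

This also gives the star-triangle relation a place in the theory of quantum groups. The star-star relation expresses the uniqueness of the $R$-matrix, and the star-triangle relation is its special case with one incoming line in the highest weight state.

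## Appendix A. Tensor products

Properties (U1)–(U3) are preserved if one reverses the product, the coproduct and the grading, and exchanges $e$ with $f$. This *mirror symmetry* replaces a module by its dual, with the same highest weight. It reverses tensor products and exchanges cyclic with cocyclic modules.

### A.1. Poles of the currents

*The components of $L_{xy}$ are finite-dimensional. On each of them the currents $e_i(u),f_i(u)$ are annihilated by a non-zero polynomial in $u$ whose roots lie in $\Gamma_y=\bigcup_{j,l}\Gamma\,y_{jl}^{-2}$.*

By (U2), the coefficients of $P_{y,i}(u)f_i(u)|0\rangle$ are killed by all $e_{j,s}$, because both expansions of $P_{y,i}\psi_i$ equal $P_{x,i}$. These coefficients vanish, since the module is simple.

Suppose that $p(u)f_i(u)\xi=0$ for all $i$ and all $\xi$ of total depth $n$, where $p$ has its roots in $\Gamma_y$. The series $f_i(u)f_j(v)\xi$ is annihilated by $p(v)$. By (U2) it is also annihilated by $p(u)g(u,v)$. Hence it is annihilated by

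$$p(u)\operatorname{Res}_v\big(g(u,v),p(v)\big),$$

where $\operatorname{Res}_v$ is the resultant. This is a non-zero polynomial with roots in $\Gamma_y$. The coefficients of the series $f_j(v)\xi$ span the vectors of total depth $n+1$, so the claim for $f_i(u)$ follows by induction.

These relations are linear recursions for the modes. On each component, therefore, finitely many consecutive modes span all of them, and the components are finite-dimensional. The claim for $e_i(u)$ follows by mirror symmetry. In particular $\langle0|P_{y,i}(u)e_i(u)=0$.

### A.2. Proof of (2.3)

The argument is modelled on the cyclicity theorem of Hernandez and Zhang for shifted Yangians [13]. By mirror symmetry it suffices to prove cocyclicity.

Let $M=L_{xx'}$, $N=L_{yy'}$ and $\pi=\langle0|\otimes1:M\otimes N\to N$. Write $\psi_i^\pm$ for the two expansions of $P_{x,i}/P_{x',i}$. From (2.1),

$$\pi f_i(u)=f_i(u)\pi,\qquad \pi\phi_i^\pm(u)=\psi_i^\pm(u)\phi_i^\pm(u)\pi,\qquad \pi e_i(u)=\langle0|e_i(u)\otimes1+\tilde e_i(u)\pi,$$

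for some operators $\tilde e_i(u)$ of degree $\alpha_i$ in $N$. By A.1, multiplication by $P_{x',i}(u)$ removes the first term of the last formula.

Apply $\pi$ to the relation (U2) for $[P_{x',i}(u)e_i(u),f_{j,s}]$. Since $\pi$ is onto, we get in $N$

$$[P_{x',i}(u)\tilde e_i(u),f_{j,s}]=c_i\delta_{ij}u^{-s}P_{x,i}(u)\big(\phi_i^+(u)-\phi_i^-(u)\big)=[P_{x,i}(u)e_i(u),f_{j,s}].$$

So $P_{x',i}\tilde e_i-P_{x,i}e_i$ commutes with $U^f$. It also kills $|0\rangle$, and therefore vanishes on $N$. Thus

$$\pi\,P_{x',i}(u)e_i(u)=P_{x,i}(u)e_i(u)\,\pi.\tag{A.1}$$

Let $Y\subset M\otimes N$ be a non-zero submodule. With $S$ the antipode,

$$\langle0|g\otimes1=\sum S^{-1}(g_{(2)})\,\pi\,\Delta(g_{(1)}).$$

The covectors $\langle0|g$ span $M^*$, so $\pi(Y)\ne0$.

Take a homogeneous $v\in Y$ of least total depth such that $\xi=\pi(v)\ne0$. By (A.1) and minimality, $P_{x,i}(u)e_i(u)\xi=0$. If $x\perp y'$, the polynomial $P_{x,i}$ is coprime to the one provided by A.1 for $N$. Hence $e_i(u)\xi=0$ for all $i$. As $N$ is simple, $\xi$ has depth zero. Then so does $v$, and $Y$ contains $|0\rangle\otimes|0\rangle$. This proves (2.3).

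## Appendix B. The product formulas

### B.1. Proof of (5.2)

Put $k=T_xT_y^{-1}$, $B=B_{xy}$ and $B'(g\otimes g')=k(g'g)$. Regard $B,B',\tau$ as elements of the algebra $(U^\ge\otimes U^\le)^*$. The commutation rule of the quantum double,

$$gg'=\sum\tau(g_{(1)},g'_{(1)})\;g'_{(2)}g_{(2)}\;\tau^{-1}(g_{(3)},g'_{(3)}),$$

gives

$$B\,\tau=\tau\,B'.\tag{B.1}$$

Let $\Xi=\sum F_\nu\otimes E_\nu$ be the canonical element of $\tau$ on $U^+\otimes U^-$, formed from dual homogeneous bases. For a weight $\alpha_{j_1}+\dots+\alpha_{j_n}$ put

$$\kappa=(-1)^n\prod_{a<b}q^{(\alpha_{j_a},\alpha_{j_b})},$$

and let $\sigma$ be the anti-automorphism of $U^+$ fixing the generators. We use two known formulas:

$$\Xi^{-1}=\sum\kappa_\nu\,F_\nu\otimes\sigma(E_\nu)=\Theta\,\Theta'.\tag{B.2}$$

The first is the antipode formula for the inverse quasi-$R$-matrix [20]. The second is its factorization along a convex order [17, 20]. Here $\Theta'$ has constant term 1, and its weights are sums of positive affine roots other than the $\beta_l$.

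Under (5.1), homogeneous elements $F\in U^-$ and $E\in U^+$ become the functionals

$$KE'\mapsto\kappa^{-1}\tau(E',F),\qquad F'K\mapsto\tau(\sigma E,F'),$$

where $K$ is a Cartan monomial. So $\Xi^{-1}$ becomes the functional $KE'\otimes F'K'\mapsto\tau(E',F')$. It follows that $\tau=\Xi^{-1}\tau_0$, where $\tau_0$ equals $\tau$ on the Cartan parts and vanishes on all components of non-zero affine weight. Thus $\tau=\Theta\tau'$ with $\tau'=\Theta'\tau_0$, and (B.1) becomes

$$\Theta^{-1}B\,\Theta=\tau'B'\tau'^{-1}.$$

Grade functionals by the total degree of their first argument. The left side is $k\otimes k$ plus terms of positive degree. Every factor on the right side has only non-positive degrees. Hence

$$B=\Theta\,(k\otimes k)\,\Theta^{-1}.\tag{B.3}$$

This is a dual form of the twisting relation of Khoroshkin and Tolstoy [21]. Substitute it in (2.4) and use $k\otimes k=(T_y^{-1}\otimes T_x)(T_x\otimes T_y^{-1})$. The result is (5.2).

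### B.2. Proof of (5.4)

Restrict further to the Borel subalgebras of $U_q(\mathfrak g)$. The argument of B.1 applies to the finite reduced word, with $\Theta'=1$.

Now $T_x$ is the character $K_j\mapsto x^{-\delta_{ij}}$. The conjugation in (5.2) multiplies $X_l$ by $t$ for $l\le D$ and leaves the other $X_l$ unchanged. The factors with $l>D$ cancel in $\Theta_{xy}\Theta_{yx}^{-1}$, leaving (5.4).

It remains to check that this restriction loses nothing. At $y=q_i^kx$, the rank of the restricted form in degree $\beta$ is the multiplicity of the weight $k\omega_i-\beta$ in the simple $\mathfrak g$-module of highest weight $k\omega_i$. For large $k$ this equals the coefficient of $z^\beta$ in $\prod_{l\le D}(1-z^{\beta_l})^{-1}$, which is $\dim A_\beta$ by (5.3). So the restriction is injective on $A$ and on $\bar A$.

For $x\perp y$ the tensor $V_{xy}$ is non-degenerate. By (5.4), therefore, $A$ and $\bar A$ lie in the algebras generated by the first $D$ root vectors. They coincide with these algebras because the dimensions agree.

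## Appendix C. The spin algebra in untwisted types

We prove (5.3), beginning with the dimensions. By (2.3), a sufficiently generic $L_{xy}$ is a tensor product of modules with one rapidity coordinate each. So it suffices to take $\mu_j=\delta_{ij}$.

Then $\dim A_\beta$ is the generic rank of $V_{xy}$ in degree $\beta$. This is its maximal rank on the Zariski dense set $y=q_i^kx$, $k\ge1$. The ranks there are the weight multiplicities of the Kirillov-Reshetikhin modules, which increase with $k$ to those of the prefundamental module [9]. The generating function of the latter is $\prod_{\alpha>0}(1-z^\alpha)^{-\mu(\alpha)}$. This is the Mukhin-Young formula, proved in all untwisted types by Neguţ [15].

For the isomorphism we use the simple highest weight $U^\ge$-modules of [9], which exist for every rational $\psi$ that is regular and non-zero at $u=0$. Let $t_x\in(U^\ge)^*$ be the vacuum functional of $L(P_x)$. Restriction to $U^\ge$, followed by conjugation by $t_o$, embeds $A$ as the algebra

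$$t_y\,\Phi(L_{xy})\,t_x^{-1}\subset\Phi\big(L(P_y)\otimes L_{xy}\otimes L(1/P_x)\big),\qquad x\perp y.$$

We claim that $J$ kills the vacuum covector of this triple product. Its highest weight is 1, so only the generators $e_{i,r}$ need to be checked.

Put $e_i^+(u)=\sum_{r\ge0}e_{i,r}u^r$. In each factor, $\psi_i=P/P'$ with polynomials of degree at most $\mu_i$. The component of depth $\alpha_i$ is spanned by the vectors $f_{i,s}|0\rangle$ with $s\ge1$, and

$$\langle0|e_i^+(u)f_{i,s}|0\rangle=c_i\,u^{-s}\Big(\psi_i(u)-\sum_{l<s}\psi_{i,l}u^l\Big),$$

where $\psi_{i,l}$ are the Taylor coefficients. Hence $P'(u)\langle0|e_i^+(u)$ is a polynomial of degree less than $\mu_i$.

By Damiani's formula [17],

$$\Delta e_i^+(u)\equiv e_i^+(u)\otimes1+\phi_i^+(u)\otimes e_i^+(u),$$

modulo terms whose first factor kills $\langle0|$. On the triple vacuum covector, $e_i^+(u)$ thus acts as a sum over the three factors, with coefficients $1$, $P_{y,i}$ and $P_{x,i}$. These are exactly the three denominators $P'$. The result is a polynomial of degree less than $\mu_i$, which proves the claim. So $A$ embeds in $(U^\ge/J)^*$.

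By the triangular decomposition of $U^\ge$ and Beck's convex basis [16], the quotient $U^\ge/J$ is spanned by ordered monomials in $D$ root vectors: one for each finite root $\alpha>0$ and each loop degree $0\le k<\mu(\alpha)$. Its dimensions are therefore at most those of $A$, and the embedding is an isomorphism.
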